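\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Brill-Noether loci with special determinant on Petri curves]{The Exact Range of the Special Determinant Dimension Bound on Petri General Curves}
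\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find all pairs $(r,k)$ such that, on every Petri general curve, all components of the moduli spaces of stable coherent systems of rank $r$ and determinant $\mL$ with $k$ sections have dimension at least $\rho-g+h^1(\mL)\binom kr$. Writing $n=\min(r,k-r)$, these are the pairs with $n\le2$, with $n=3$ and $k\le16$, and with $n=4$ and $k\le10$. This extends a rank two theorem of Zhang and gives the exact range of a conjecture of Grzegorczyk and Newstead over Petri general curves. We also decide, for each genus other than $26$, whether the conjecture holds in all ranks on all Petri general curves of that genus.
\end{abstract}
\maketitle

\section{Introduction}
Higher-rank Brill-Noether theory with fixed determinant is concerned with the stack $\GG(r,\mL,k)$ of pairs $(E,V)$ on a curve $C$ of genus $g$. Here $E$ is a rank $r$ bundle with an isomorphism $\det E\cong\mL$, and $V\subset H^0(E)$ has dimension $k$. Put $d=\deg\mL$ and $\rho=r^2(g-1)+1-k(k-d+r(g-1))$. Counting equations shows that all components have dimension at least $\beta:=\rho-g$. When $\mL$ is special, the equations are dependent, and one is led to the larger number
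$$\beta^+:=\rho-g+h^1(\mL)\binom kr.$$

That $\beta^+$ is a lower bound for $r=2$ and $\mL=\omega$ is due to Bertram and Feinberg \cite{BF} and Mukai \cite{Muk}. Osserman proved it on any curve for $r=2$ and $h^1(\mL)\le2$ (Theorems 1.1 and 1.3 in \cite{Ofix}). Under non-degeneracy conditions, he also proved it for $k=r$ and, when $h^1(\mL)=1$, for $k=r+1$ and for $r=3$, $k\le6$ (Theorem 1.1 in \cite{Osp}). Zhang \cite{Zh} then removed the restriction on $h^1(\mL)$ in rank two, for $C$ Petri general and on the locus where $V$ generically generates $E$. The general expectation was formulated for the moduli space $G(\alpha;r,\mL,k)$ of $\alpha$-stable pairs (see also Question 4.1 in \cite{New}):

\begin{conj}[Conjecture 2.3 in \cite{GN}]\label{conj}
No irreducible component of $G(\alpha;r,\mL,k)$ has dimension less than $\beta^+$.
\end{conj}

We determine exactly how far Zhang's hypothesis on the curve goes towards this conjecture.

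\begin{thm}\label{thm1}
Let $r,k\ge1$. Conjecture \ref{conj} holds for every Petri general curve, every $\mL$ and every $\alpha>0$ if and only if one of the following holds:
\begin{enumerate}
\item $\min(r,k-r)\le2$;
\item $\min(r,k-r)=3$ and $k\le16$;
\item $\min(r,k-r)=4$ and $k\le10$.
\end{enumerate}
For any other pair, there is a Petri general curve of genus $r(k-r)$ on which $G(\alpha;r,\omega,k)$ has, for all $\alpha>0$, an isolated point with stable underlying bundle, although $\beta^+>0$.
\end{thm}

Generic generation is not assumed, and $h^1(\mL)$ is arbitrary. A pair with stable underlying bundle is $\alpha$-stable for small $\alpha$, so the same classification holds for the stable locus of $\GG(r,\mL,k)$. In rank two, this removes the numerical hypothesis from the corollary on the stable locus in \cite{Zh}. One can also fix the genus instead of $(r,k)$:

\begin{thm}\label{thm2}
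If $g\le24$ or $g=27$, Conjecture \ref{conj} holds for all $r,k,\mL,\alpha$ on every Petri general curve of genus $g$. If $g=25$ or $g\ge28$, it fails on some Petri general curve of genus $g$. If $g=26$, it holds on every Petri general curve, except possibly for $(r,\mL,k)=(5,\omega,10)$.
\end{thm}

We have not been able to decide this last case, in which $\beta^+=2$.

The positive statements rest on a lower bound valid on any curve (Proposition \ref{bound}). It uses the residue identities of Mukai and Osserman, but allows them to be dependent and takes a subsystem into account. We combine it with Zhang's use of the Petri map, and with a degree estimate built on an argument of Paranjape and Ramanan \cite{PR}.

The non-examples are restrictions of Lazarsfeld-Mukai bundles \cite{Laz}, described as extensions in the manner of \cite{Voi} and \cite{FO}. For a curve of sufficiently high genus generating the Picard group of a K3 surface, Feyzbakhsh \cite{Fey} showed that the locus of stable rank $r$ bundles with canonical determinant and the most sections has dimension $2g-2r\lfloor g/r\rfloor$. Failure of the conjecture in large genus can be deduced from her theorem. To find the exact boundary we need genus as low as $25$, so we prove an upper bound which uses only the Petri condition.

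\section{Notation and Conventions}
We work over $\mathbb C$. The curve $C$ is smooth and projective of genus $g\ge2$, with canonical bundle $\omega$. It is \emph{Petri general} if $H^0(A)\ot H^0(\omega\ot A^{-1})\to H^0(\omega)$ is injective for every line bundle $A$. For a coherent system $\bE=(E,V)$ in $\GG=\GG(r,\mL,k)$, we write
$$s=k-r,\qquad m=h^1(\mL),\qquad a=2g-2-d,$$
and we call $(r,s)$ the \emph{shape} of $\bE$. In this notation,
\begin{equation}\label{beta}
\beta^+=m\binom kr-k^2-ka-c(g-1),\qquad c:=(r-2)(s-2)-3.
\end{equation}

A subsystem $\bE_1=(E_1,V_1)$ consists of a subsheaf $E_1\subset E$ and a subspace $V_1\subset V\cap H^0(E_1)$. It is \emph{saturated} if $E_1$ is a subbundle and $V_1=V\cap H^0(E_1)$. In that case $\bE_2=(E/E_1,V/V_1)$ is again a coherent system. The invariants of $\bE_i$ are denoted $r_i,d_i,k_i,s_i,\mL_i$.

The $\alpha$-slope of $\bE$ is $(d+\alpha k)/r$, and $\bE$ is $\alpha$-stable if all non-zero proper subsystems have smaller $\alpha$-slope. For such a subsystem of an $\alpha$-stable system,
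\begin{equation}\label{stab}
k_1/r_1\ge k/r\quad\Longrightarrow\quad r_1d-rd_1\ge1.
\end{equation}
The $\alpha$-stable locus of $\GG$ is open and has finite stabilizers, so it has the same local dimensions as $G(\alpha;r,\mL,k)$. Let $\dim_\bE\GG$ be the largest dimension of a component through $\bE$. Conjecture \ref{conj} says that $\dim_\bE\GG\ge\beta^+$ for all $\alpha$-stable $\bE$.

\begin{defn}
Let $F\subset E$ be the subsheaf generated by $V$. Put $t=r-\rk F$ and $j=\dim\Hom(F,\mO_C)$. A non-zero system $\bE$ is \emph{essential} if $t=j=0$.
\end{defn}

An essential system has $s\ge1$. The saturation of an essential subsystem is essential, and so is the quotient of an essential system by a proper saturated subsystem.

For any $\bE$, the space $J=\Hom(F,\mO_C)$ embeds in $V^*$, so $F\to J^*\ot\mO_C$ is a split surjection. Its kernel $F_0$ is generated by $V_0=\ker(V\to J^*)$. If $s+t\ge1$, then $\bE_0=(F_0,V_0)$ is an essential subsystem, with
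$$r_0=r-t-j,\qquad s_0=s+t.$$
We call it the \emph{essential part} of $\bE$.

\section{A Lower Bound on Arbitrary Curves}
Identifying $\Lambda^{r-1}E\ot\mL^{-1}$ with $E^*$, define
$$\Phi_\bE:\Lambda^rV\ot H^0(\omega\ot\mL^{-1})\to V\ot H^0(E^*\ot\omega)$$
by sending $(v_1\wedge\dots\wedge v_r)\ot w$ to $\sum_i(-1)^{i-1}v_i\ot w\,(v_1\wedge\dots\widehat{v_i}\dots\wedge v_r)$.

\begin{prop}\label{bound}
Let $\bE_1\subset\bE$ be a saturated subsystem with $0\le r_1<r$ and quotient $\bE_2$. Then
$$\dim_\bE\GG-\beta\ge\rk\Phi_{\bE_2}+rs_1(g-1)-k_1(d-k)+(r_1d-rd_1)-\dim\Hom(\bE_1,\bE).$$
In particular, $\dim_\bE\GG\ge\beta+\rk\Phi_\bE$, which equals $\beta^+$ when $\Phi_\bE$ is injective.
\end{prop}
\begin{proof}
The stack $\mathcal M$ of rank $r$ bundles with determinant $\mL$ is smooth of dimension $(r^2-1)(g-1)$. Take a smooth morphism $T\to\mathcal M$ from an affine variety, given by a family $\mE$ with $\mE_{z_0}=E$. Put $\mH=(E_1^*\ot\mE)\oplus\mE^{\oplus k_2}$, and choose an effective divisor $D$ on $C$ with $H^1(\mH_z(D))=0$ for all $z\in T$. Let $p:C\times T\to T$ be the projection, and let $Y$ be the total space of the bundle $p_*\mH(D)$. We write its points as $(z,\phi,v_1,\dots,v_{k_2})$.

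Taking polar parts gives a section $\sigma$ of the pull-back of $p_*(\mH(D)/\mH)$ to $Y$. Let $X$ be its zero locus. The inclusion $E_1\to E$, together with lifts to $V$ of a basis of $V_2$, gives a point $y\in X$ over $z_0$.

Let $w\in H^0(\omega\ot\mL_2^{-1})$, and let $v_I$ be the wedge of $r_2$ of the $v_i$. At each point of $Y$, the expression $w\,(\Lambda^{r_1}\phi\wedge v_I)$ is a rational differential on $C$ with poles supported on $D$. The sum of its residues is therefore identically zero on $Y$. After shrinking $T$, trivialize $\mE$ along $rD\times T$ and expand $\phi$ and the $v_i$ in Laurent series. The polar coefficients are the components $\sigma_\nu$ of $\sigma$. The sum of residues is a polynomial in the Laurent coefficients, and each of its terms involves a polar one. We thus get an identity $\sum c_\nu\sigma_\nu=0$, with $c_\nu$ regular on $Y$.

The values $c_\nu(y)$ are read off from the terms which are linear in the polar coefficients. They define a functional on the fibre of $p_*(\mH(D)/\mH)$ at $z_0$. On the summand $H^0(E(D)/E)^{\oplus k_2}$, this functional is the surjection onto $H^1(E_2)^{\oplus k_2}=V_2^*\ot H^1(E_2)$, followed by the Serre pairing with $\Phi_{\bE_2}(v_I\ot w)$. As $w$ and $I$ vary, these functionals thus span a space of dimension at least $\rk\Phi_{\bE_2}$. Near $y$, that many of the equations $\sigma_\nu=0$ are redundant, so
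$$\dim_yX\ge\dim T+\chi(E_1^*\ot E)+k_2\chi(E)+\rk\Phi_{\bE_2}.$$

On a neighborhood of $y$ in $X$, the sections in $\phi(V_1)$ and the $v_i$ span a $k$-dimensional space. This defines a morphism to $\GG\times_{\mathcal M}T$, whose fibre through $y$ is contained in $\Hom(\bE_1,\bE)\times V^{k_2}$. Therefore
$$\dim_\bE\GG\ge(r^2-1)(g-1)+\chi(E_1^*\ot E)+k_2(\chi(E)-k)+\rk\Phi_{\bE_2}-\dim\Hom(\bE_1,\bE).$$
Subtract $\beta=(r^2-1)(g-1)+k(\chi(E)-k)$ and apply Riemann-Roch. The last assertion is the case $\bE_1=0$.
\end{proof}

We turn to the kernel of $\Phi_\bE$, for $r\ge2$. Let $Z(\bE)$ be the space of $\eta\in\Lambda^rV$ all of whose contractions $\iota_\xi\eta$, for $\xi\in V^*$, map to zero in $H^0(\Lambda^{r-1}E)$. Let $N=\ker(V\ot\mO_C\to E)$, a subbundle of rank $s+t$.

At a general point $P$, write $V=N_P\oplus V'$. The map $\Lambda^rV\to V\ot\Lambda^{r-1}E_P$ kills $\Lambda^iN_P\ot\Lambda^{r-i}V'$ for $i\ge2$, and it is injective on the sum of the other two summands. So its kernel is $\Lambda^2N_P\wedge\Lambda^{r-2}V$. Intersecting over general $P$, we get
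\begin{equation}\label{Z}
Z(\bE)=\bigcap_P\Lambda^2N_P\wedge\Lambda^{r-2}V.
\end{equation}
If $t\le1$ and $s+t\ge2$, the isomorphism $\Lambda^rV\cong\Lambda^sV^*$, which exchanges complementary monomials, turns this into
\begin{equation}\label{Zdual}
Z(\bE)\cong\bigcap_P\Lambda^{2-t}N_P^\perp\wedge\Lambda^{s+t-2}V^*.
\end{equation}

\begin{lem}\label{inj}
The map $\Phi_\bE$ is injective in each of the following cases:
\begin{enumerate}
\item $s+t\le1$;
\item $Z(\bE)=0$ and $m=1$;
\item $Z(\bE)=0$, $t=0$ and $C$ is Petri general.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $\Lambda^2N_P=0$, so an element of the kernel vanishes at a general point. Case (2) is clear. For (3) we follow Zhang's rank two argument. Let $\sum\eta_i\ot w_i$ lie in the kernel, with the $w_i$ independent. For $\xi\in V^*$ and $v\in V$ we get $\sum w_i\,(v\wedge\iota_\xi\eta_i)=0$ in $H^0(\omega)$. By the Petri condition, each $v\wedge\iota_\xi\eta_i$ vanishes in $H^0(\mL)$. Since $V$ generically generates $E$, this gives $\eta_i\in Z(\bE)$.
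\end{proof}

\begin{lem}\label{van}
Let $C$ be Petri general and $m\ge1$. Then $Z(\bE)=0$ in each of the following cases:
\begin{enumerate}
\item $r=2$;
\item $(s,t,j)$ is $(1,1,0)$, $(2,0,0)$ or $(2,0,1)$;
\item $r=3$, no three independent elements of $V$ lie in a line subbundle, and either $k\le6$, or $k=7$ and $t=0$;
\item $(r,k)=(4,7)$, and no non-zero subsystem has $k_1\ge2r_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (1) holds because $V\to H^0(E)$ is injective. For (2), note that $\bigcap_PN_P^\perp=J$. By \eqref{Zdual}, $Z(\bE)$ is isomorphic to $J$ when $s=t=1$, and to $\Lambda^2J$ when $s=2$, $t=0$.

For (3), let $0\ne\eta\in Z(\bE)$. First suppose that $\eta\in\Lambda^3V'$ for some $V'\subset V$ of dimension at most $6$. As in \cite{Osp}, we use the classification of such trivectors (see \cite{Gur}). For suitable independent $v_i\in V$, $\eta$ is one of
$$v_1v_2v_3,\quad v_1v_2v_3+v_1v_4v_5,\quad v_1v_2v_3+v_4v_5v_6,\quad v_1v_2v_4+v_1v_3v_5+v_2v_3v_6.$$
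In each case $v_1\wedge v_2$ and $v_1\wedge v_3$ are contractions of $\eta$. So $v_1,v_2,v_3$ lie in a line subbundle, a contradiction.

Otherwise $k=7$, $t=0$, and $\xi\mapsto\iota_\xi\eta$ is injective. By \eqref{Z}, this map sends the three-dimensional space $N_P^\perp$ into $\Lambda^2N_P$, where $\dim N_P=4$. The resulting plane in $\PP(\Lambda^2N_P)$ meets the Pl\"ucker quadric in infinitely many points. Hence $N_P$ contains three distinct pencils, each lying in a line subbundle. By hypothesis no two of them meet, so they can be written as
$$\langle u,fu\rangle,\qquad\langle u',f'u'\rangle,\qquad\langle u+u',fu+f'u'\rangle,$$
with $f,f'$ non-constant rational functions. The hypothesis also gives $u\wedge u'\ne0$ in $H^0(\Lambda^2E)$, so the third pencil forces $f=f'$. Choose $v\in V$ and $w\in H^0(\omega\ot\mL^{-1})$ with $\theta=w\,(u\wedge u'\wedge v)\ne0$. Then $\theta$, $f\theta$ and $f^2\theta$ are regular differentials. So $1\ot f\theta-f\ot\theta$ lies in the kernel of the Petri map of the polar divisor of $f$, a contradiction.

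In (4), the hypothesis applied to the essential part gives $t=j=0$. So $(N^*,V^*)$ is a generated system of rank three with seven sections, and its determinant $\det F\subset\mL$ is special. By \eqref{Z} and \eqref{Zdual}, $Z(\bE)\cong Z(N^*,V^*)$. Suppose that a three-dimensional $U\subset V^*$ lies in a line subbundle of $N^*$. Then $N\cap(U^\perp\ot\mO_C)$ has rank two, so the four-dimensional space $U^\perp$ generates a rank two subsheaf of $E$. This is excluded, and so (3) applies.
\end{proof}

\section{Application to Petri General Curves}\label{positive}
From now on $C$ is Petri general. Consider the increasing concave function
$$\delta(h)=(h-1)\Big(1+\frac gh\Big)=g-1+h-\frac gh,\qquad h\ge1.$$
Since $h^0h^1\le g$ for every line bundle, a line bundle with at least $h$ sections has degree at least $\delta(h)$. In particular, $a\ge\delta(m)$ when $m\ge1$. We have $\delta(g)=2g-2$ and
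\begin{align*}
\delta(h)+\delta(h')&=2g-2+(h+h')\Big(1-\frac g{hh'}\Big)\\
&=\delta(hh')+(h-1)(h'-1)\Big(\frac g{hh'}-1\Big).
\end{align*}
Consequently,
\begin{equation}\label{add}
\delta(h)+\delta(h')\le2g-2\quad\Longrightarrow\quad hh'\le g\ \text{ and }\ \delta(h)+\delta(h')\ge\delta(hh').
\end{equation}

\begin{lem}\label{filt}
Let $\bE$ be essential.
\begin{enumerate}
\item There is a filtration of $\bE$ by saturated subsystems whose quotients are essential and satisfy $h^0(\mL_i)\ge h_i:=r_is_i+1$. It can be chosen through any given essential saturated subsystem. It has only one step if $r=1$ or $s=1$.
\item We have $d\ge\sum\delta(h_i)\ge\sum h_i\ge k$.
\item If $d\le2g-2$, there are at most three steps, and $d\ge\delta(rs)$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with the argument of \cite{PR}. If $h^0(\mL)\le rs=\dim\Gr(r,V)$, the kernel of $\Lambda^rV\to H^0(\mL)$ contains $\Lambda^rU$ for some $r$-dimensional $U\subset V$. Saturating the essential part of $(E,U)$ in $\bE$ gives an essential subsystem of rank less than $r$. Now (1) follows by induction on the rank, its last sentence because $r_i,s_i\ge1$. Part (2) follows from $\delta(h)\ge h$ for $h\ge2$, and $h_i\ge r_i+s_i$.

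For (3), there are at most three steps because $\delta(2)>g/2$. By \eqref{add}, $d\ge\delta(\prod h_i)$, which settles the case of one step. With two steps,
\begin{equation}\label{two}
h_1h_2-rs=(r_1s_2-1)(r_2s_1-1)\ge0.
\end{equation}
With three steps, not all of shape $(1,1)$, number them so that $(r_3,s_3)\ne(1,1)$. Put $r'=r_1+r_2\ge2$ and $s'=s_1+s_2\ge2$. Then
$$h_1h_2h_3\ge r's'(r_3s_3+1)\ge r's'(1+r_3/2)(1+s_3/2)\ge rs.$$
If all three shapes are $(1,1)$, then $3+3g/2\le d\le2g-2$. So $g\ge10$, and $d\ge8+8g/9=\delta(9)$.
\end{proof}

\begin{prop}\label{genus}
If $\bE$ is $\alpha$-stable with $r\ge3$, $s\ge2$ and $m\ge1$, then $g\ge mrs$.
\end{prop}
\begin{proof}
Since $d+\delta(m)\le2g-2$, it suffices by \eqref{add} to show that $d\ge\delta(rs)$. If $\bE$ is essential, this is Lemma \ref{filt}. Otherwise its essential part has $r_0<r$ and $s_0\ge s$, so $0<d_0<r_0d/r$ by \eqref{stab}. Put $h=r_0s\ge2$ and $h'=rs\ge6$. Lemma \ref{filt} gives $\delta(h)\le d_0<\delta(g)$, so $g\ge3$. Then
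$$\frac{\delta(h)}h-\frac{\delta(h')}{h'}=\Big(\frac1h-\frac1{h'}\Big)\Big(g-1-\frac gh-\frac g{h'}\Big)\ge0,$$
and $d>h'\delta(h)/h\ge\delta(h')$.
\end{proof}

The extreme case of this proposition is $g=rs$, $\mL=\omega$. There $\beta^+$ takes the value
$$b(r,s):=\binom kr-k^2-c(rs-1)=\binom kr-(rs-k)^2-2k+1.$$

\begin{lem}\label{num}
Let $r,s\ge3$. Then $b(r,s)\le0$ exactly in cases (2) and (3) of Theorem \ref{thm1}. If $r,s\ge5$ and $k\ge11$, then $b(r,s)>k^2(k-4)^2/80-2k$.
\end{lem}
\begin{proof}
By symmetry, assume $r\le s$. One computes
$$6\,b(3,s)=(s-2)(s-3)(s-13),\qquad24\,b(4,s)=(s-2)(s^3+12s^2-157s+264).$$
The last cubic takes the values $-108,-96,-30,96$ at $s=4,5,6,7$, and increases afterwards. Also $b(5,5)=8$. For $r\ge5$ and $k\ge11$ we have $0\le rs-k\le k(k-4)/4$ and
$$\binom kr\ge\binom k5>\frac{k-2}{120}\,k^2(k-4)^2\ge\frac3{40}\,k^2(k-4)^2.$$
This gives the stated lower bound, which is positive.
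\end{proof}

\begin{prop}\label{small}
Let $\bE$ be $\alpha$-stable with $r\ge3$, $s\ge0$ and $m\ge1$. Suppose that $s\le2$, or that $m=1$ and $k\le7$. Then $\dim_\bE\GG\ge\beta^+$.
\end{prop}
\begin{proof}
The shapes with $s\ge3$ are $(3,3)$, $(3,4)$ and $(4,3)$. Call a non-zero subsystem \emph{large} if $k_1/r_1\ge r/(r-2)$, or equivalently $k_1\le rs_1/2$. In all our cases $k/r<r/(r-2)$.

\emph{Case 1: there is no large subsystem.} By Proposition \ref{bound} and Lemma \ref{inj}, we may assume $s+t\ge2$. The essential part is not large, so
$$(r-2)(s+t)<2(r-t-j).$$
Hence $t+j\le1$, and $t=1$ is possible only for $s=1$ or $(r,s)=(3,2)$. Lemma \ref{van} now gives $Z(\bE)=0$. By Lemma \ref{inj}, we are done unless $t=1$ and $m\ge2$.

In that situation, apply Proposition \ref{bound} to the saturation $\bE_1$ of $(F,V)$, which has shape $(r-1,s+1)$. A morphism $\bE_1\to\bE$ is determined by the images of $r-1$ generically generating sections, so $\dim\Hom(\bE_1,\bE)\le(r-1)k$. Moreover, $a\ge\delta(m)$ gives $d+m\le g-1+g/2$. Using \eqref{stab}, we find
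\begin{align*}
\dim_\bE\GG-\beta&\ge r(s+1)(g-1)-kd+(s+1)k\\
&\ge\big(r(s+1)-\tfrac32k\big)(g-1)+km+sk.
\end{align*}
For $s=1$ this is at least $km$, as required. For $(r,s)=(3,2)$ it equals $\frac32(g-1)+5m+10$. This exceeds $10m$, since $g\ge6m$ by Proposition \ref{genus}.

\emph{Case 2: there is a large subsystem.} Fix $\gamma\gg0$. Among the non-zero subsystems of maximal $\gamma$-slope, let $\bE_1$ have least rank. It is saturated and $\gamma$-stable. It also maximizes $k_1/r_1$, since degrees of subsheaves of $E$ are bounded above. So $\bE_1$ is large and $r_1<r$. It is essential, as otherwise its essential part would have a larger ratio.

The $\gamma$-semistable systems of a given slope form an abelian category whose simple objects are the stable ones \cite{KN}. By the maximality of the slope of $\bE_1$, the evaluation $\Hom(\bE_1,\bE)\ot\bE_1\to\bE$ is therefore injective. Thus $\dim\Hom(\bE_1,\bE)\le k/k_1\le r$.

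By \eqref{stab} and Lemma \ref{filt}, $d/r>d_1/r_1\ge k_1/r_1>k/r$, so $d>k$. If $s_1=1$, then $d/r>\delta(k_1)/r_1=1+g/k_1>2g/r$, which is impossible. So $s_1\ge2$. Since $k_1\le rs_1/2$, Proposition \ref{bound} gives
\begin{equation}\label{large}
\dim_\bE\GG-\beta\ge\rk\Phi_{\bE_2}+\frac{rs_1}2(a+k)+1-\lfloor k/k_1\rfloor.
\end{equation}
The right side is at least $r(a+k-1)$. If $s\le1$, Clifford's theorem gives $a\ge2(m-1)$, and so $r(a+k-1)\ge2rm\ge m\binom kr$. If $s=2$, Proposition \ref{genus} gives $a\ge\delta(m)\ge(m-1)(k-1)$, and so $r(a+k-1)\ge rm(k-1)\ge m\binom k2$.

Now let $s\ge3$, so that $m=1$ and $k$ is $6$ or $7$. We have $r_1\ge2$, since otherwise $d>3\delta(3)>2g$. Thus $\lfloor k/k_1\rfloor=1$. If $rs_1\ge12$, the right side of \eqref{large} is at least $6k\ge\binom kr$.

The only remaining possibility is $(r,k)=(4,7)$ with $r_1=s_1=2$. Then $t=0$, because the maximal ratio $k_1/r_1=2$ is less than $7/3$. So $\bE_2$ is generically generated of shape $(2,1)$, and Lemma \ref{inj}(1) gives $\rk\Phi_{\bE_2}=3h^1(\mL_2)\ge3h^0(\mL_1)$. By Lemma \ref{filt}, either $h^0(\mL_1)\ge5$, or $\mL_1$ is a product of two line bundles with $h^0\ge2$. In both cases $h^0(\mL_1)\ge3$. The right side of \eqref{large} is then at least $9+28>\binom74$.
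\end{proof}

We can now prove the positive half of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm1}, ``if'' direction]
Let $\bE$ be $\alpha$-stable. If $m=0$ or $s<0$, then $\beta^+=\beta$. If $r=1$, the moduli space is $\Gr(k,H^0(\mL))$, of dimension $\beta^+$. So assume $m\ge1$, $s\ge0$ and $r\ge2$.

Let $r=2$. If $t=0$ or $k=2$, then $\Phi_\bE$ is injective by Lemmas \ref{inj} and \ref{van}. Otherwise $k\ge3$ and $V$ lies in a line subbundle, so $d>2\delta(3)$ by \eqref{stab}. As $d+\delta(m)\le2g-2<3\delta(3)$, we get $m\le2$. The rank two theorem of Osserman quoted in the introduction now applies.

For $r\ge3$, Proposition \ref{small} leaves the cases in which $s\ge3$, and $k\ge8$ or $m\ge2$. By \eqref{beta},
$$\beta^+\le m\binom kr-k^2-k(m-1)(1+g/m)-c(g-1).$$
We have $c\ge-2$, and $c\ge0$ if $k\ge8$. So the right side is non-increasing in $g$. By Proposition \ref{genus} we may replace $g$ by $mrs$, which gives
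$$\beta^+\le m\,b(r,s)-(m-1)\big(k(rs-k+1)+c\big)\le m\,b(r,s).$$
By Lemma \ref{num}, $\beta^+\le0$ in cases (2) and (3) of the theorem, so the bound holds.
\end{proof}

\section{The Non-examples}\label{non}
Throughout this section,
$$r,s\ge3,\qquad k=r+s\ge10,\qquad g=rs+e,\qquad0\le e<\min(r,s).$$
Let $\cB$ be the locus of line bundles $A$ of degree $g-1+r-s$ with $h^0(A)\ge r$. By classical Brill-Noether theory on a Petri general curve, $\cB$ is non-empty of dimension $e$. We have $\deg A=\lceil\delta(r)\rceil<\delta(r+1)$, so $A$ is globally generated and $h^0(A)=r$. The line bundle $M_A=\omega\ot A^{-1}$ has $h^0(M_A)=s$ and degree $\lceil\delta(s)\rceil$, so it is globally generated too. Define $Q_A$ by
$$0\to A^{-1}\to H^0(A)^*\ot\mO_C\to Q_A\to0.$$
Then $H^0(Q_A^*)=0$. Also $H^0(Q_A)=H^0(A)^*$, since one more section would give $\deg A\ge\delta(2r-2)\ge\delta(r+1)$ by Lemma \ref{filt}.

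Let $X_A\subset\Ext^1(M_A,Q_A)$ be the subspace of extensions
\begin{equation}\label{ext}
0\to Q_A\to E\to M_A\to0
\end{equation}
in which all sections of $M_A$ lift. For such an extension, $\bE=(E,H^0(E))$ is generated and essential, with shape $(r,s)$ and determinant $\omega$.

\begin{lem}\label{structure}
Let $\bE$ be any essential system of shape $(r,s)$ and determinant $\omega$, and let $\bE_1$ be a proper essential saturated subsystem. Then, for some $A'\in\cB$, the systems $\bE_1$ and $\bE_2$ are $Q_{A'}$ and $M_{A'}$ with all their sections, in some order.
\end{lem}
\begin{proof}
Take a filtration through $\bE_1$ as in Lemma \ref{filt}. Suppose it has three steps. Then $\sum\delta(h_i)\le2g-2$ gives
$$k-1\le\sum h_i-1\le g\Big(\sum\frac1{h_i}-1\Big)\le\frac g{\max h_i}\le\frac{3g}k.$$
As $k\ge10$, this contradicts $g<k^2/4+k/2$.

So there are two steps, and $(r_1s_2-1)(r_2s_1-1)\le e$ by \eqref{add} and \eqref{two}. For $x,y\ge2$ one has $(x-1)(y-1)\ge xy/2-1$. If neither factor vanished, we would thus get $e\ge(r-1)(s-1)/2-1\ge\min(r,s)$. Hence the shapes are $(r-1,1)$ and $(1,s-1)$. Their degrees are at least $\lceil\delta(r)\rceil$ and $\lceil\delta(s)\rceil$. These add up to $2g-2$, so equality holds in both.

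The system of shape $(r-1,1)$ is generated, because the subsheaf generated by its sections obeys the same degree bound. Dualizing its evaluation sequence identifies it with $Q_{A'}$, where $A'\in\cB$ is its determinant. The other system is then $M_{A'}$.
\end{proof}

\begin{lem}\label{stable}
For a non-zero class in $X_A$, the bundle $E$ is stable, and $\bE$ is $\alpha$-stable for all $\alpha>0$.
\end{lem}
\begin{proof}
No $M_{A'}$ is a subbundle of $E$. Indeed, its map to $M_A$ would be an isomorphism or zero. The first option splits \eqref{ext}. The second gives a proper essential saturated subsystem of $(Q_A,H^0(Q_A))$, contrary to Lemma \ref{filt}(1).

Let $\bE_1$ be saturated with $0<r_1<r$. If $s_1\ge1$, Lemma \ref{structure} applied to the saturation of its essential part shows that $E_1=Q_{A'}$ and $E_2=M_{A'}$. If $s_1\le0$, then $\bE_2$ is essential with $s_2\ge s$. In both cases $k_1/r_1\le r/(r-1)<k/r$. In both cases we also have $d_2\ge\delta(r_2s)$, by Lemma \ref{filt} and $\delta(r_2s)<2g-2$.

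It remains to show that $\delta(xs)-x(2g-2)/r>0$ for $1\le x\le r-1$. By concavity it is enough to check the two ends. At $x=1$, use $\delta(s)\ge\delta(3)>2g/3$. At $x=r-1$ the value is
$$2s+\frac{2e-2}r-(s+e)\Big(1+\frac1{(r-1)s}\Big).$$
The subtracted term is less than $2s$, and it is at most $s+\frac12$ if $e=0$. So the value is positive.
\end{proof}

We shall use the following consequence of Lemma \ref{structure}.

\begin{itemize}
\item[$(*)$] Let $\bE$ be essential of shape $(r,s)$ and determinant $\omega$, with $E$ stable. If $U'\subset V$ has dimension $r$ and $\Lambda^rU'$ maps to zero in $H^0(\omega)$, then $E$ is a non-split extension with class in $X_{A'}$ for some $A'\in\cB$, and $U'=H^0(Q_{A'})$.
\end{itemize}
To see this, saturate the essential part of $(E,U')$ in $\bE$. By stability the result is not $M_{A'}$, so it is $Q_{A'}$. It contains $U'$, since $U'$ generates a subsheaf of rank at most $r-1$.

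The next lemma is the main step. For $e=0$, $r\le3$ and curves on K3 surfaces, compare the uniqueness of the extension class proved by a different method in Theorem 4.13 of \cite{BKM}.

\begin{lem}\label{XA}
For every $A\in\cB$ we have $\dim X_A\le2e+1$.
\end{lem}
\begin{proof}
Suppose that $X\subset X_A$ has dimension $2e+2$, and let $T=\PP(X)$ be its space of lines. Put $U=H^0(Q_A)$. On $C\times T$ there is a universal extension
$$0\to Q_A\boxtimes\mO(1)\to\mE\to M_A\boxtimes\mO\to0.$$
Since $H^1(T,\mO(1))=0$, its direct image on $T$ is $\cV\cong(U\ot\mO(1))\oplus(H^0(M_A)\ot\mO)$. The first summand defines a section $\Sigma_0$ of $\Gr(r,\cV)\to T$. Wedging sections gives
$$\tau:(\Lambda^r\cV)(1-r)=\bigoplus_{i\ge0}W_i\ot\mO(1-i)\to H^0(\omega)\ot\mO,$$
where $W_i=\Lambda^{r-i}U\ot\Lambda^iH^0(M_A)$. This map kills the summand $i=0$. On $W_1=H^0(A)\ot H^0(M_A)$ it is the Petri map, which is injective. The sum of the summands with $i\ge1$ is a subbundle of the trivial bundle with fibre $W=\bigoplus_{i\ge1}W_i\ot S^{i-1}X$. Since $H^0(\mO(i-1))=(S^{i-1}X)^*$, the restriction of $\tau$ to this subbundle comes from a linear map $\bar\tau:W\to H^0(\omega)$.

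Dropping the Pl\"ucker coordinate $i=0$ gives a morphism $\Gr(r,\cV)\setminus\Sigma_0\to\PP(W)$. For $\phi\in\Hom(U,H^0(M_A))$, it sends the graph of $\phi\ot x$ over $[x]\in T$ to
$$[\,\phi:\Lambda^2\phi\ot x:\Lambda^3\phi\ot x^2:\cdots].$$
So it extends to a morphism $\pi$ on the blow-up along $\Sigma_0$, taking the exceptional divisor into $\PP(W_1)$. It is injective on the open set of graphs with $\rk\phi\ge2$, so its image has dimension $rs+2e+1=g+e+1$. Therefore $\Sigma=\pi^{-1}\PP(\ker\bar\tau)$ is projective of dimension at least $e+1$. It misses the exceptional divisor, because $\bar\tau$ is injective on $W_1$. We regard it as a reduced subscheme of $\Gr(r,\cV)\setminus\Sigma_0$, with tautological subbundle $\cU$.

By Lemma \ref{stable} and $(*)$, the evaluation $\cU\to\mE$ has constant rank $r-1$ on $C\times\Sigma$. Its kernel and cokernel are families of line bundles $A'^{-1}$ and $M_{A'}$, and we get a morphism $\Sigma\to\cB$. As $\dim\cB=e$, some fibre contains a complete irreducible curve. Let $\Gamma$ be its normalization. On $C\times\Gamma$, the kernel and cokernel are $A'^{-1}\boxtimes\lambda$ and $M_{A'}\boxtimes\mu$ for line bundles $\lambda,\mu$ on $\Gamma$. Taking direct images gives
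$$\cU_\Gamma\cong H^0(A')^*\ot\lambda,\qquad\cV_\Gamma/\cU_\Gamma\cong H^0(M_{A'})\ot\mu.$$
Let $n\ge0$ be the degree of $\mO(1)$ on $\Gamma$. Computing the determinants of $\cV$ and $\mE$ in two ways, we get
$$r\deg\lambda+s\deg\mu=rn,\qquad(r-1)\deg\lambda+\deg\mu=(r-1)n.$$
Since $s(r-1)\ne r$, it follows that $\deg\lambda=n$.

The projection $\cU_\Gamma\to H^0(M_A)\ot\mO_\Gamma$ is non-zero, because $\Gamma$ avoids $\Sigma_0$. Hence $\deg\lambda\le0$, and $n=\deg\lambda=0$. Thus $\Gamma$ maps non-constantly to a single fibre of $\Gr(r,\cV)\to T$ with Pl\"ucker degree zero. This is a contradiction.
\end{proof}

\begin{prop}\label{upper}
If $\bE$ comes from a non-zero class in $X_A$, then $\dim_\bE\GG(r,\omega,k)\le4e$.
\end{prop}
\begin{proof}
Choose an \'etale chart $T$ of finite type at $\bE$, over which all systems are generated and have stable underlying bundle. They are then essential. Let $\cV$ be the universal space of sections. Let $\Sigma\subset\Gr(r,\cV)$ be the locus where $\Lambda^rU'$ maps to zero in $H^0(\omega)$. It is locally defined by $g$ equations. So at the point $(\bE,H^0(Q_A))$ it has dimension at least $\dim_\bE\GG+rs-g=\dim_\bE\GG-e$.

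By $(*)$, every triple $(E',V',U')$ in $\Sigma$ comes from some $A'\in\cB$ and a point of $\PP(X_{A'})$. By Lemma \ref{XA}, these data form a family of dimension at most $3e$. Each isomorphism class of triples occurs only finitely often in $\Sigma$, since the automorphisms of a stable bundle are scalars. Hence $\dim\Sigma\le3e$.
\end{proof}

It remains to produce a non-zero class. This is the standard construction on a K3 surface.

\begin{lem}\label{K3}
There is a Petri general curve of genus $g$ with $X_A\ne0$ for all $A\in\cB$.
\end{lem}
\begin{proof}
Let $S$ be a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2g-2$. By Lazarsfeld's theorem \cite{Laz}, a general $C\in|H|$ is Petri general. For $A\in\cB$, let $\mF$ be the kernel of $H^0(A)\ot\mO_S\to A$. It is a rank $r$ bundle with determinant $\mO_S(-H)$ and $H^0(\mF)=0$. Since $\Lambda^i\mF$ embeds in $\mF\ot\Lambda^{i-1}H^0(A)$, we have $H^0(\Lambda^i\mF)=0$ for all $i\ge1$. Dualizing the definition of $\mF$ gives
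$$0\to H^0(A)^*\ot\mO_S\to\mF^*\to M_A\to0.$$
Restriction to $C$ exhibits $E=\mF^*|_C$ as an extension \eqref{ext}. As $H^1(\mO_S)=0$, its class lies in $X_A$, and every section of $E$ extends to $S$.

Suppose the extension splits. Then there are independent $v,v'\in H^0(\mF^*)$ with $v\wedge v'$ vanishing on $C$. But $H^0((\Lambda^2\mF^*)(-H))=H^0(\Lambda^{r-2}\mF)=0$, so $v\wedge v'=0$ on $S$. The saturation of the subsheaf generated by $v,v'$ is then $\mO_S(nH)$ with $n\ge1$. This contradicts $H^0(\mF^*(-H))=H^0(\Lambda^{r-1}\mF)=0$.
\end{proof}

For $\mL=\omega$ and $g=rs+e$, formula \eqref{beta} reads $\beta^+=b(r,s)-ce$. By Lemmas \ref{stable} and \ref{K3} and Proposition \ref{upper}, Conjecture \ref{conj} therefore fails on a Petri general curve of genus $g$, for all $\alpha>0$, whenever
\begin{equation}\label{fail}
b(r,s)>\big((r-2)(s-2)+1\big)\,e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}, ``only if'' direction]
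A pair outside the list has $r,s\ge3$ and $k\ge10$, and $b(r,s)>0$ by Lemma \ref{num}. Take $e=0$. Then $\beta^+=b(r,s)>0$, while the point constructed above is isolated by Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose the bound fails on a Petri general curve of genus $g\le27$. Then $m\ge1$, the pair $(r,k)$ is outside the list of Theorem \ref{thm1}, and $mrs\le27$ by Proposition \ref{genus}. This forces $r=s=5$, $m=1$ and $g\ge25$. Now $\beta^+=158-6g-10a$ must be positive. So $g$ is $25$ or $26$, and $a=0$, that is, $\mL=\omega$.

Conversely, \eqref{fail} holds for $g=25$ with $r=s=5$. It holds for $g=28,29$ with $(r,s)=(4,7)$, since $b(4,7)=20>11$. For $g\ge30$, take $r=5$ and $s=\lfloor g/5\rfloor$, so that $e\le4$ and $k\ge11$. The right side of \eqref{fail} is at most $12k-80$. Since $k^2(k-4)^2/80\ge14k-80$ for $k\ge11$, Lemma \ref{num} gives \eqref{fail}.
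\end{proof}

\begin{rem}
In higher rank, the stability hypothesis of Theorem \ref{thm1} cannot be replaced by the generic generation used in \cite{Zh}. Let $C$ be a smooth plane quartic and $(r,\mL,k)=(3,\omega,5)$, so that $\beta^+=-9$. For a generically generated system, the essential part has shape $(r_0,2)$ and degree at most $4<\delta(4)$. Lemma \ref{filt} gives $r_0=1$, and so $E\cong\omega\oplus\mO_C^{\oplus2}$. The generically generated locus is therefore a single point with a ten-dimensional stabilizer, and it has dimension $-10$.
\end{rem}

\end{document}
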